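\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\al}{\alpha}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{The joint fluctuations of the frequency spectra of large samples under heavy-tailed reproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Schweinsberg's population model of size $N$ with tail index $1<\al<2$, in which the genealogy of a sample of fixed size converges to the Beta$(2-\al,\al)$-coalescent. We find the limit law of the site and allele frequency spectra in the population model itself, for all sample sizes $n\to\infty$ up to $n=N$. The centring is the Green function of a critical Galton--Watson process. The limit is multivariate stable for $\al<\sqrt2$ and Gaussian for $\al>\sqrt2$. For the tail $j^{-\al}$, the coalescent predicts the law of the spectra correctly if and only if $n=o(N^\gamma)$, with an explicit exponent $\gamma\in(1/2,2/3]$.
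\end{abstract}

\section{Introduction and main result}

Coalescents with multiple mergers go back to Donnelly and Kurtz \cite{DK99}, Pitman \cite{P99} and Sagitov \cite{S99}. They model the genealogy of populations in which one individual occasionally produces a sizeable part of the next generation. The standard example is due to Schweinsberg \cite{S03}. If the numbers of juveniles have tail index $\al\in(1,2)$, then the genealogy of $n$ individuals converges to the Beta$(2-\al,\al)$-coalescent as the population size $N$ tends to infinity.

Such models are compared with data through the site and the allele frequency spectrum. For the Beta-coalescent, the growth of both spectra as $n\to\infty$ was found in \cite{BBS07}; see \cite{BBL14} for more general coalescents. Kersting \cite{K12} obtained the limit law of the number of segregating sites, and the external length was treated in \cite{DKW14}. Birkner, Dahmer, Diehl and Kersting \cite{BDDK} proved that the branch lengths of orders $1,\dots,d$, which govern the site frequency spectrum, have jointly stable fluctuations.

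All these results let $N\to\infty$ first and $n\to\infty$ afterwards. They leave open \emph{how large a sample may be before the coalescent stops describing its spectrum, and what replaces the coalescent beyond that point}. For the Wright--Fisher model this question has a long history. Fisher \cite{F30} computed the expected spectrum of the whole population by a branching process argument. Wakeley and Takahashi \cite{WT03} considered samples comparable to the population, Bhaskar, Clark and Song \cite{BCS14} measured the distortion numerically, and Melfi and Viswanath \cite{MV18} found the first correction to the expected spectrum. For heavy-tailed reproduction, Chetwynd-Diggle and Eldon \cite{CE} estimate the error of the coalescent approximation. Their simulations suggest that the Beta-coalescent still predicts the site frequency spectrum when it no longer describes the tree. We know of no limit theorem for the spectra in which $n$ grows with $N$ at an arbitrary rate. Here we answer the question for Schweinsberg's model, by carrying over the method of \cite{BDDK}.

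The cases $\al\le1$ and $\al\ge2$ are not treated, and the mutation rate is kept on the usual coalescent scale.
\smallskip

Let $X$ take values in $\{0,1,2,\dots\}$, with
\[
m=\E X>1,\qquad \P(X>j)\sim c\,j^{-\al},\qquad 1<\al<2,
\]
and put $\lambda=c\,\Gamma(2-\al)/((\al-1)m^\al)$. Generations have size $N$ and are numbered $t=0,1,\dots$ backwards in time. The $i$-th individual of generation $t+1$ has $X_{t,i}$ juveniles, where the $X_{t,i}$ are independent copies of $X$. Generation $t$ consists of $N$ juveniles drawn without replacement from the $S_t=\sum_{i\le N}X_{t,i}$ available ones. If $S_t<N$, every individual gets one child. By \cite{S03}, two individuals have the same parent with probability
\begin{equation}\label{cN}
c_N\sim\al(\al-1)\Gamma(\al)\,\lambda N^{1-\al},
\end{equation}
and for fixed $n$ the ancestral partition process, in time units of $1/c_N$, converges weakly to the $n$-Beta$(2-\al,\al)$-coalescent.

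Fix $\theta>0$. Each individual acquires a new mutation at birth with probability $u=\theta N^{1-\al}$, independently of everything else. We sample $n\le N$ individuals from generation $0$.
\begin{itemize}
\item In the \emph{infinite sites model}, $\xi_r$ is the number of mutations carried by exactly $r$ of them, and $\xi_0$ is the number of segregating sites.
\item In the \emph{infinite alleles model}, the type of an individual is the latest mutation on its lineage. Then $\xi_r$ is the number of types with exactly $r$ copies in the sample, and $\xi_0$ is the number of types.
\end{itemize}
Our results hold for both meanings of $\xi_r$.

For complex $w$ with $|1-w|\le1$ let
\[
g(w)=1-\E\Big(1-\frac wm\Big)^X,\qquad U(w)=\sum_{t\ge0}g_t(w),
\]
where $g_t$ is the $t$-th iterate of $g$ and $g_0(w)=w$. In the interior of this disc let $k(w)=w(U'(w)-1)$. For a function $F$ analytic near $z=0$, write $\langle F\rangle_0=F(0)$ and $\langle F\rangle_r=-F^{(r)}(0)/r!$ for $r\ge1$. For $0<x\le1$ and $s\ge0$ define
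\[
\mu_r(x)=x^{\al-2}\big\langle U(x(1-z))\big\rangle_r,\qquad
f_r^x(s)=x^{\al-2}\big\langle k\big(g_{\lfloor sx^{1-\al}\rfloor}(x(1-z))\big)\big\rangle_r .
\]
Their limits as $x\to0$ are
\[
\mu_r(0)=\frac{\langle(1-z)^{2-\al}\rangle_r}{\lambda(2-\al)},\qquad
f_r^0(s)=\frac1\lambda\Big\langle\big((1-z)^{1-\al}+(\al-1)\lambda s\big)^{-\frac{2-\al}{\al-1}}\Big\rangle_r .
\]
Finally, set
\[
\kappa=\min\Big(1-\frac1\al,\ 1-\frac\al2\Big),\qquad \sigma_n=n^{2-\al-\kappa}.
\]

\begin{theorem}\label{theorem}
Let $n\le N$, $n\to\infty$ and $n/N\to a\in[0,1]$. Then for every $d\ge0$
\[
\Big(\frac{\xi_r-\theta n^{2-\al}\mu_r(n/N)}{\sigma_n}\Big)_{0\le r\le d}
\stackrel{d}{\longrightarrow}
\Big(-\theta\,\1_{\{\al\le\sqrt2\}}\int_0^\infty f_r^a(s)\,d\mathcal S_s+\sqrt\theta\,\1_{\{\al\ge\sqrt2\}}\,G_r\Big)_{0\le r\le d}.
\]
Here $\mathcal S$ is the spectrally positive stable L\'evy process with $\E e^{-y\mathcal S_s}=e^{\lambda sy^\al}$ for $y\ge0$. The vector $(G_r)$ is centred Gaussian and independent of $\mathcal S$. The covariance of $G_r$ and $G_q$ is $\mu_r(a)$ if $q\in\{0,r\}$, and it is $0$ for distinct $r,q\ge1$.
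\end{theorem}

The centring has a simple meaning. Take the critical Galton--Watson process with one ancestor and offspring law $\mathrm{Bin}(X,1/m)$. Let $Y_t^x$ be the number of members of its $t$-th generation that remain when each is kept with probability $x$. Then
\begin{equation}\label{GW}
g_t(x(1-z))=1-\E z^{Y_t^x},\qquad
\mu_r(x)=x^{\al-2}\sum_{t\ge0}\P(Y_t^x=r)\quad(r\ge1).
\end{equation}
For $x=1$ this is the Green function of the process, as in Fisher's calculation.

Let $\xi_r^\infty$ denote the corresponding spectrum of the $n$-Beta$(2-\al,\al)$-coalescent with mutation rate $\theta_*=\theta/(\al(\al-1)\Gamma(\al)\lambda)$. For $r\ge1$ we have $\theta\mu_r(0)=\theta_*\al(\al-1)^2\Gamma(r+\al-2)/r!$, which is the constant of \cite{BBS07}. So the coalescent gives the right first order for all $n=o(N)$. At the level of distributions it breaks down much earlier.

\begin{corollary}\label{corollary}
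\begin{enumerate}
\item[i)] As $n\to\infty$, the vector $\big((\xi_r^\infty-\theta n^{2-\al}\mu_r(0))/\sigma_n\big)_{0\le r\le d}$ converges to the limit in Theorem~\ref{theorem} with $a=0$.
\item[ii)] Let $\P(X\ge j)=j^{-\al}$ for $j\ge1$, and let $n\le N$, $n\to\infty$. The Kolmogorov distance between the laws of $(\xi_r)_{0\le r\le d}$ and $(\xi_r^\infty)_{0\le r\le d}$ tends to $0$ for every $d$ if and only if $n=o(N^\gamma)$, where
\[
\gamma=\begin{cases}\al/(\al+1),&1<\al\le\sqrt2,\\ 2(\al-1)/\al,&\sqrt2\le\al\le3/2,\\ 2/3,&3/2\le\al<2.\end{cases}
\]
If $n/N^\gamma\to\infty$ and $n=o(N)$, the distance tends to $1$ already for $d=0$.
\end{enumerate}
\end{corollary}

For sites, part i) is essentially contained in \cite{K12,BDDK}, and the threshold $\sqrt2$ is due to \cite{K12}. For alleles, it answers in the Beta case the question of Berestycki, Berestycki and Limic \cite[Section 1.2]{BBL14} whether this spectrum obeys a central limit theorem.

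Part ii) matters for inference. For $N^\gamma\ll n\ll N$ the fluctuations still have the shape predicted by the coalescent, but their centre has moved by much more than their size. A test based on $\xi_0$ and calibrated on the coalescent will then reject the true model. Replacing $\mu_r(0)$ by $\mu_r(n/N)$ removes the bias.

\begin{remark}[Special cases]
For singletons, $\mu_1(x)=x^{\al-1}U'(x)$ and
\[
f_1^0(s)=\frac{2-\al}{\lambda}\big(1+(\al-1)\lambda s\big)^{-1/(\al-1)},
\]
which is the kernel found in \cite{KSW14} for the external length. For $a>0$ the kernels $f_r^a$ are step functions. The stable integral is then a series with one term for each generation, and it depends on the whole law of $X$.
\end{remark}

Our proof rests on the key idea of \cite{BDDK}. There, the numbers of blocks of given sizes are conditioned on the heavy-tailed block counting chain. The remaining sampling noise is negligible, and the conditional expectation is an explicit product whose linearisation is a weighted sum of i.i.d.\ variables. In a large sample many mergers happen at once, so we condition on the family sizes instead. The same three steps then show that generation $t$ acts on the fluctuations only through the total $S_t$.

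To sum over generations, we encode the block sizes in a generating function, as is done for Beta-coalescents in \cite{MP23}, and apply $U$ to it. This is a discrete, complex-valued form of the martingale technique of \cite{BBL10,BBL14}. Section~\ref{sect:Approx} contains these approximations, and Section~\ref{sect:Proof} deduces the theorem and the corollary from them.

Throughout, $N$ is large, and $C$ denotes a positive constant that may change from line to line. It may depend on the law of $X$, on $\theta$ and on $d$, but not on $n$, $N$, $t$ or $z$.

\section{Approximations}\label{sect:Approx}

\subsection{Preparations}

Put $h(w)=w-g(w)$ and $D_y=\{y(1-z):|z|\le1/2\}$. The tail assumption gives, for all $y>0$,
\begin{equation}\label{tails}
\E[X^2;X\le y]\le Cy^{2-\al},\qquad \E[X;X>y]\le Cy^{1-\al},\qquad \E\min(1,X^2/y^2)\le Cy^{-\al}.
\end{equation}
By the standard Abelian theorem for Laplace transforms it also gives $h(y)\sim\lambda y^\al$ as $y\downarrow0$. Since $h>0$ on $(0,1]$, we have $y^\al/C\le h(y)\le Cy^\al$ there.

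\begin{lemma}\label{lm:g}
Let $0<y\le1$ and $t\ge0$.
\begin{enumerate}
\item[i)] For $|z|\le1$ we have $g_t(y(1-z))=g_t(y)(1-z')$ with $|z'|\le|z|$.
\item[ii)] $(y^{1-\al}+Ct)^{-1/(\al-1)}\le g_t(y)\le(y^{1-\al}+t/C)^{-1/(\al-1)}$.
\item[iii)] For $w=y(1-z)$ with $|z|\le3/4$,
\[
|U^{(j)}(w)|\le Cy^{2-\al-j}\quad(j\le2),\qquad |k^{(j)}(w)|\le Cy^{2-\al-j}\quad(j\le1).
\]
For $|1-w|\le1$ we have $|g'(w)|\le1$ and $|h'(w)|\le C|w|^{\al-1}$.
\item[iv)] The functions $\mu_r$ are continuous on $[0,1]$. If $y\to a\in[0,1]$, then $f_r^y(s)\to f_r^a(s)$ for almost all $s$. Moreover $|f_r^y(s)|\le C(1+s)^{-(2-\al)/(\al-1)}$ for $r\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{GW}, $z'=\E[z^{Y_t^y}\mid Y_t^y>0]$, which gives i). The function $g(y)^{1-\al}-y^{1-\al}$ is continuous and positive on $(0,1]$, and it tends to $(\al-1)\lambda$ at $0$. Iteration gives ii). It also shows that, uniformly in $t$,
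\begin{equation}\label{iter}
g_t(y)^{1-\al}=y^{1-\al}+(\al-1)\lambda t\,(1+o(1))\qquad(y\downarrow0).
\end{equation}
Summing over $t$, we get $U(y)\le Cy^{2-\al}$ and $U(y)\sim y^{2-\al}/(\lambda(2-\al))$ as $y\downarrow0$.

By i), $|U(y(1-z))|\le2U(y)$ for $|z|\le1$. Cauchy's estimates now give the bounds on $U$ and $k$. The bounds on $g'$ and $h'$ follow from $g'(w)=\E[X(1-w/m)^{X-1}]/m$ and \eqref{tails}.

The bound in iv) follows from i)--iii) and Cauchy's formula. For $a>0$ the convergence is clear whenever $sa^{1-\al}$ is not an integer. For $a=0$, note that the functions $z\mapsto y^{\al-2}U(y(1-z))$ are uniformly bounded and converge for real $z\in[0,1)$. By Vitali's theorem all their Taylor coefficients converge. Hence $\mu_r(y)\to\mu_r(0)$, and $r=1$ yields $k(y)\sim y^{2-\al}/\lambda$. Together with \eqref{iter}, this shows that the function inside the brackets defining $f_r^y(s)$, multiplied by $y^{\al-2}$, converges for real $z\in[0,1/2]$. Vitali's theorem applies once more and gives $f_r^y(s)\to f_r^0(s)$.
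\end{proof}

Let $\F_t$ be generated by the sample and, for $j<t$, by the numbers $X_{j,i}$ and the parents and mutations of generation $j$. Write $\E_t=\E[\,\cdot\mid\F_t]$, and put
\[
\Delta_t=\frac{S_t}{Nm}-1,\qquad \varphi(y)=\min(|y|,|y|^2).
\]
The variables $\Delta_t$ are i.i.d.\ and centred, and $\Delta_t$ is independent of $\F_t$. Note that $\varphi(y+y')\le4(\varphi(y)+\varphi(y'))$.

\begin{lemma}\label{lm:sums}
\begin{enumerate}
\item[i)] If $\psi$ is a complex function with $|\psi(j)|\le j$, then
\[
\E\varphi\Big(\frac1N\sum_{i\le N}\big(\psi(X_{t,i})-\E\psi(X)\big)\Big)\le CN^{1-\al}.
\]
\item[ii)] If $A_t$ is $\F_t$-measurable and $\sigma^\al=N^{1-\al}\,\E\sum_t|A_t|^\al<\infty$, then $\sum_tA_t\Delta_t$ converges in $L^1$ and
\[
\E\sup_t\Big|\sum_{j\le t}A_j\Delta_j\Big|\le C\sigma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For i), split each summand according to whether $X_{t,i}\le N$, and centre both parts. By \eqref{tails}, the first average has second moment at most $CN^{1-\al}$, and the second has absolute first moment at most $CN^{1-\al}$.

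For ii), split $X_{t,i}$ at the level $N\sigma/|A_t|$ and centre both parts given $\F_t$. The small parts contribute to $A_t\Delta_t$ a martingale difference with conditional variance at most $C\sigma^{2-\al}N^{1-\al}|A_t|^\al$. The large parts contribute a term with conditional absolute mean at most $C\sigma^{1-\al}N^{1-\al}|A_t|^\al$. Sum over $t$ and use Doob's inequality.
\end{proof}

We trace the sample backwards. A \emph{block} at time $t$ is the set of sampled descendants of one individual of generation $t$, if this set is nonempty. The block mutates if that individual does. In the infinite alleles model a mutated block forms a type, and its members are removed from all later blocks. In the infinite sites model they stay. Let $Z_{r,t}$ be the number of blocks of size $r$, and let $B_t=Z_{0,t}$ be the number of all blocks. For $|z|\le1/2$ put
\[
b_t=b_t(z)=\sum_{\text{blocks }I}\big(1-z^{|I|}\big).
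\]
Then $\langle b_t\rangle_r=Z_{r,t}$, $b_0=n(1-z)$ and $b_t\in D_{B_t}$. With $\tau=\min\{t:B_t\le1\}$ define
\[
\ell(z)=\sum_{t<\tau}b_t(z),\qquad \ell_r=\langle\ell\rangle_r=\sum_{t<\tau}Z_{r,t}.
\]
Up to an error of at most $1$, $\xi_r$ counts the mutations on these $\ell_r$ blocks. From now on
\[
x=n/N,\qquad T=x^{1-\al}\ge1 .
\]
The number of blocks changes by a constant factor in about $T$ generations. We shall often use that $N^{1-\al}Tn^\al=n$.

The approximations to be justified are
\begin{equation}\label{approx}
b_{t+1}\approx\E_t\big[b_{t+1}\mid(X_{t,i})_i\big]\approx\sum_{i\le N}\Big(1-\Big(1-\frac{b_t}{S_t}\Big)^{X_{t,i}}\Big)\approx Ng\Big(\frac{b_t}N\Big)-b_t\,g'\Big(\frac{b_t}N\Big)\Delta_t .
\end{equation}

\subsection{Expectation given the family sizes}

\begin{lemma}\label{lm:step}
For $|z|\le1/2$ and $t\ge0$,
\[
b_{t+1}=Ng(b_t/N)-b_t\,g'(b_t/N)\Delta_t+\eta_t+R_t,
\]
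where $\eta_t$ and $R_t$ are $\F_{t+1}$-measurable and
\[
\E_t\eta_t=0,\qquad \E_t|\eta_t|^2\le CN^{1-\al}B_t^\al,\qquad \E_t|R_t|\le CN^{1-\al}B_t .
\]
\end{lemma}

\begin{proof}
We condition on $\F_t$, drop the index $t$, and write $b',B'$ for $b_{t+1},B_{t+1}$. We may assume $B\ge1$. Removing a mutated block changes $b'$ by at most $2$. The total effect of removals thus has absolute mean at most $2uB$ and can be included in $R$. So we assume that no block is removed.

Write $\E_X$ for the expectation given $(X_i)_{i\le N}$. Put $w=b/(Nm)$ and
\[
\Phi(y)=\sum_{i\le N}\big(1-(1-yw)^{X_i}\big),\qquad 0<y\le m .
\]
Since $b\in D_B$, we have $|1-yw|\le1-yB/(2Nm)\le e^{-y|w|/3}$. Also $\E\Phi(1)=Ng(b/N)$. The asserted identity holds with
\[
\eta=(b'-\E_Xb')+(\Phi(1)-\E\Phi(1)),\qquad R=\E_Xb'-\Phi(1)+b\,g'(b/N)\Delta,
\]
and $\eta$ is centred.

\smallskip\noindent
\emph{Step 1: the conditional expectation.} Let $S\ge N$. The blocks occupy $B$ distinct juveniles, chosen uniformly. Give the value $z^{|I|}$ to the juvenile occupied by the block $I$, and the value $1$ to every unoccupied juvenile. The average value is $1-b/S$. We have $b'=\sum_i(1-P_i)$, where $P_i$ is the product of the values in the $i$-th family. Thus $P_i$ is distributed as the product of $X_i$ values drawn without replacement. For draws with replacement the expected product is $(1-b/S)^{X_i}$.

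Couple the two schemes as follows. The $j$-th draw with replacement is also used in the other scheme, unless that juvenile has been used there before. In that case, which has probability $(j-1)/S$, a uniform unused juvenile is taken instead. Given this event, each of the two juveniles is uniformly distributed, by symmetry. The products can differ only if one of the two is occupied for some $j$, and this has probability at most $X_i^2B/S^2$. As $b/S=w/(1+\Delta)$, we obtain
\begin{equation}\label{condmean}
\Big|\E_Xb'-\Phi\Big(\frac1{1+\Delta}\Big)\Big|\le2\sum_{i\le N}\min\Big(1,\frac{X_i^2B}{N^2}\Big).
\end{equation}
By \eqref{tails}, the right-hand side has mean at most $CN^{1-\al}B^{\al/2}$.

\smallskip\noindent
\emph{Step 2: linearisation.} Let $\varepsilon=\min(1/2,1-1/m)$. Suppose first that $|\Delta|\le\varepsilon$, so that $N\le S\le3Nm/2$. For $y$ between $1$ and $1/(1+\Delta)$ we have $|\Phi'(y)|\le|w|S\le CB$ and
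\[
|\Phi''(y)|\le|w|^2\sum_iX_i(X_i-1)e^{-(X_i-2)y|w|/3}\le C|w|S\le CB .
\]
Hence $\Phi(1/(1+\Delta))=\Phi(1)-\Delta\Phi'(1)+O(B\Delta^2)$. Moreover $\Phi'(1)=b\,(g'(b/N)+\Delta')$, where $\Delta'$ is the centred average in Lemma~\ref{lm:sums} i) with $\psi(j)=j(1-w)^{j-1}/m$. Here $|\Delta'|\le2+\Delta\le3$. Therefore $|R|$ is at most the right-hand side of \eqref{condmean} plus $CB(\varphi(\Delta)+\varphi(\Delta'))$.

If $|\Delta|>\varepsilon$, then $|\E_Xb'|\le2B$ and $|\Phi(1)|\le|w|S$ give $|R|\le CB(1+|\Delta|)\le CB\varphi(\Delta)$. By Lemma~\ref{lm:sums} i), $\E|R|\le CN^{1-\al}B$. In particular, for $z=0$,
\begin{equation}\label{drift}
\E[B-B']=Nh(B/N)+O(N^{1-\al}B)\le CN^{1-\al}B^\al .
\end{equation}

\smallskip\noindent
\emph{Step 3: the sampling noise.} The random transposition walk on the permutations of $S$ points has spectral gap $2/S$ \cite{DS81}. This means that every function $F$ of a uniform permutation satisfies
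\[
\E|F-\E F|^2\le\frac1{2S}\sum_{p<q}\E|\nabla_{pq}F|^2,
\]
where $\nabla_{pq}F$ is the change of $F$ under the transposition of $p$ and $q$.

For $S\ge N$ we apply this to $b'$, as a function of the arrangement of blocks on juveniles. A transposition changes at most two products $P_i$, so $|\nabla_{pq}b'|\le4$. It leaves $b'$ unchanged unless, before or after it, a block at $p$ or $q$ shares its family with another block. At most $2(B-B')$ blocks share their family, and the arrangements before and after have the same law. So the expected number of pairs with $\nabla_{pq}b'\ne0$ is at most $4S\,\E_X[B-B']$, and
\[
\E_X|b'-\E_Xb'|^2\le32\,\E_X[B-B'] .
\]
This also holds for $S<N$, where $b'=b$. Finally, by independence and \eqref{tails},
\[
\E|\Phi(1)-\E\Phi(1)|^2\le N\,\E\min(4,X^2|w|^2)\le CN^{1-\al}B^\al .
\]
Together with \eqref{drift}, these two estimates give the bound on $\eta$.
\end{proof}

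\subsection{Quantifying the accumulated errors}

The errors in \eqref{approx} are powers of $B_t$. The next lemma sums them over time.

\begin{lemma}\label{lm:occ}
For $0\le\beta\le\al$ and $t_0\ge0$,
\[
\E\sum_{t_0\le t<\tau}B_t^\beta\le CN^{\al-1}\,\E\sum_{j=1}^{B_{t_0}}j^{\beta-\al}.
\]
\end{lemma}

\begin{proof}
We claim that $\E_t[B_t-B_{t+1}]\ge N^{1-\al}B_t^\al/C$ whenever $B_t\ge2$. If $B_t$ exceeds a suitable constant, this follows from the equality in \eqref{drift} and $h(y)\ge y^\al/C$. Otherwise we bound the expectation from below by $c_N$ and use \eqref{cN}. Removing blocks only increases the expectation.

Now let $V(B)=\sum_{j\le B}j^{\beta-\al}$. Then $V(B_t)-V(B_{t+1})\ge(B_t-B_{t+1})B_t^{\beta-\al}$. Take expectations and sum over $t_0\le t<\tau$.
\end{proof}

Let $v_t=Ng_t(x(1-z))$ be the deterministic counterpart of $b_t$.

\begin{lemma}\label{lm:lln}
For every $K\ge1$ there is a constant $C_K$ such that $\E\max_{t\le KT}|b_t-v_t|\le C_Kn^{1/\al}$ for all $|z|\le1/2$.
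\end{lemma}

\begin{proof}
Let $e_t=b_{t+1}-Ng(b_t/N)$. Then
\[
b_t-v_t=\sum_{j<t}e_j-N\sum_{j<t}\big(h(b_j/N)-h(v_j/N)\big).
\]
The points $b_j/N$ and $v_j/N$ lie in the convex set $\{|1-w|\le1,\ |w|\le2x\}$, on which $|h'|\le C/T$. By the discrete Gronwall inequality,
\[
\max_{t\le KT}|b_t-v_t|\le e^{CK}\max_{t\le KT}\Big|\sum_{j<t}e_j\Big| .
\]
Lemma~\ref{lm:step} splits $e_j$ into three terms. We bound their contributions by Lemma~\ref{lm:sums} ii), by Doob's inequality and by the triangle inequality, respectively. Since $B_j\le n$, the last maximum has mean at most $C\big((Kn)^{1/\al}+(Kn)^{1/2}+Kn^{2-\al}\big)$. Both $1/2$ and $2-\al$ are smaller than $1/\al$.
\end{proof}

\subsection{Decomposing $\ell$ into a Green function and a weighted sum of the $\Delta_t$}

\begin{lemma}\label{lm:dec1}
For $|z|\le1/2$,
\[
\E\Big|\ell(z)-NU(x(1-z))+N\sum_{t<\tau}k(b_t/N)\Delta_t\Big|\le CN^{\al-1}\sum_{j=1}^nj^{2-2\al}.
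\]
\end{lemma}

\begin{proof}
Fix $t$ and work on $\{t<\tau\}$. Write $B=B_t$, $w=b_t/N$ and $e=b_{t+1}-Ng(w)$. By Lemma~\ref{lm:g}, $g(w)\in D_y$ with $y=g(B/N)$, and $B/C\le Ny\le B$. In particular $|e|\le3B$. We claim that
\begin{equation}\label{taylor}
\big|NU(b_{t+1}/N)-NU(g(w))-U'(g(w))\,e\big|\le CN^{\al-1}B^{-\al}|e|^2 .
\end{equation}
If $|e|\le Ny/4$, this is Taylor's formula together with Lemma~\ref{lm:g} iii). Otherwise $|e|\ge B/C$, and each of the three terms on the left is at most $CN^{\al-1}B^{2-\al}$ in modulus.

Since $|e|^2\le3B^2\varphi(e/B)$, Lemmas~\ref{lm:step} and \ref{lm:sums} i) give
\[
\E_t|e|^2\le C\big(B^2\,\E\varphi(\Delta_t)+\E_t|\eta_t|^2+B\,\E_t|R_t|\big)\le CN^{1-\al}B^2 .
\]
So the right-hand side of \eqref{taylor} has conditional mean at most $CB^{2-\al}$.

The definition of $U$ gives $U(w)=w+U(g(w))$, and hence $w\,g'(w)U'(g(w))=k(w)$. Also $|U'(g(w))|\le C(N/B)^{\al-1}$. Inserting Lemma~\ref{lm:step} into \eqref{taylor}, we find
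\[
b_t+NU(b_{t+1}/N)-NU(b_t/N)=-Nk(b_t/N)\Delta_t+\eta_t^*+R_t^*,
\]
where $\eta_t^*=U'(g(w))\eta_t$ and
\[
\E_t\eta_t^*=0,\qquad \E_t|\eta_t^*|^2\le CN^{\al-1}B_t^{2-\al},\qquad \E_t|R_t^*|\le CB_t^{2-\al}.
\]
Sum over $t<\tau$. The terms with $U$ telescope, and $|NU(b_\tau/N)|\le CN^{\al-1}$. Put $V_n=\sum_{j\le n}j^{2-2\al}\ge1$. By Lemma~\ref{lm:occ} with $\beta=2-\al$, the martingale $\sum\eta_t^*$ has $L^2$-norm at most $CN^{\al-1}V_n^{1/2}$, and $\sum R_t^*$ has $L^1$-norm at most $CN^{\al-1}V_n$.
\end{proof}

It remains to make the weights deterministic. Let $\al_*=(1+\sqrt5)/2$. For $\al<\al_*$ the bound in Lemma~\ref{lm:g} iv) lies in $L^\al(0,\infty)$. The stable integrals in Theorem~\ref{theorem} are then well defined, and so are the series
\[
J_r=n^{1-1/\al}\sum_{t\ge0}f_r^x(t/T)\,\Delta_t .
\]

\begin{lemma}\label{lm:dec2}
Let $n\to\infty$ and $r\le d$.
\begin{enumerate}
\item[i)] For all $\al\in(1,2)$,
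\[
\E\big|N^{1-\al}\ell_r-n^{2-\al}\mu_r(x)\big|\le C\big(n^{1-\al+1/\al}+\log n\big).
\]
\item[ii)] For $\al<\al_*$,
\[
\E\big|N^{1-\al}\ell_r-n^{2-\al}\mu_r(x)+n^{1-\al+1/\al}J_r\big|=o\big(n^{1-\al+1/\al}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Cauchy's formula on $|z|=1/2$ and Fubini's theorem, it suffices to prove the corresponding $L^1$-bounds for $\ell(z)$, uniformly in $z$. The error in Lemma~\ref{lm:dec1} is $O(N^{\al-1}(n^{3-2\al}+\log n))$, and $3-2\al<1-\al+1/\al$. The last exponent is positive exactly when $\al<\al_*$. So this error is admissible in both parts.

By Lemma~\ref{lm:g} iii), $|Nk(b_t/N)|\le CN^{\al-1}B_t^{2-\al}$. Lemma~\ref{lm:sums} ii) and Lemma~\ref{lm:occ} with $\beta=\al(2-\al)$ give
\[
\E\Big|N\sum_{t<\tau}k(b_t/N)\Delta_t\Big|\le CN^{\al-1}\Big(\sum_{j\le n}j^{\al-\al^2}\Big)^{1/\al}.
\]
This proves i).

For ii), let $A_t=Nk(b_t/N)\1_{\{t<\tau\}}-Nk(v_t/N)$. Note that $N^{\al-1}n^{1-\al+1/\al}=Tn^{1/\al}$. By Lemma~\ref{lm:sums} ii) it is enough to show that
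\begin{equation}\label{goal}
N^{1-\al}\,\E\sum_{t\ge0}|A_t|^\al=o(T^\al n).
\end{equation}

Fix $K\ge1$. For $t\le KT$ we have $Ng_t(x)\ge c_Kn$ with some $c_K>0$, by Lemma~\ref{lm:g} ii). Let $0<\varepsilon<c_K/4$. Apply Lemma~\ref{lm:lln} at $z$ and at $0$. With probability tending to $1$, uniformly in $z$, we then have $\tau>KT$ and $|b_t-v_t|\le\varepsilon n$ for all $t\le KT$. On this event the bound on $k'$ gives $|A_t|\le C_K\varepsilon Tn$ for $t\le KT$. In any case $|A_t|\le CTn$. Since $\varepsilon$ is arbitrary, the terms $t\le KT$ contribute $o(N^{1-\al}T(Tn)^\al)=o(T^\al n)$ to \eqref{goal}.

For the remaining terms put $t_0=\lfloor KT\rfloor$ and $p=1+\al-\al^2\in(0,1)$. By Lemma~\ref{lm:occ} and Jensen's inequality,
\[
N^{1-\al}\,\E\sum_{t_0\le t<\tau}|Nk(b_t/N)|^\al\le CN^{\al(\al-1)}(\E B_{t_0})^p=CT^\al n\,(\E B_{t_0}/n)^p .
\]
By Lemmas~\ref{lm:lln} and \ref{lm:g} ii), $\limsup\E B_{t_0}/n\le CK^{-1/(\al-1)}$. Similarly, by Lemma~\ref{lm:g},
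\[
N^{1-\al}\sum_{t\ge t_0}|Nk(v_t/N)|^\al\le CT^\al n\,K^{-p/(\al-1)} .
\]
Letting $K\to\infty$ proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{theorem} and of Corollary \ref{corollary}}\label{sect:Proof}

\begin{proof}[Proof of Theorem \ref{theorem}]
For each $t<\tau$ and each block at time $t$, take the indicator that the block mutates and subtract $u$. Let $M_r$ be the sum of these variables over the blocks of size $r$, and let $M_0$ be the sum over all blocks. Then
\begin{equation}\label{xi}
\xi_r=\theta N^{1-\al}\ell_r+M_r+O(1).
\end{equation}

Let $\mathcal X$ be the $\sigma$-field generated by all $X_{t,i}$. We reveal $\mathcal X$ first. Then we go through the generations, revealing the mutation indicators one at a time and afterwards the parents. In this filtration $(M_r)_{r\le d}$ is the terminal value of a square integrable martingale whose increments are bounded by $1$. The predictable covariation of $M_r$ and $M_q$ is $u(1-u)\ell_r$ if $q\in\{0,r\}$, and it vanishes for distinct $r,q\ge1$. By Lemmas~\ref{lm:dec2} i) and \ref{lm:g} iv),
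\[
u\ell_r/n^{2-\al}\to\theta\mu_r(a)\quad\text{in probability}.
\]
The martingale central limit theorem \cite[Chapter 3]{HH80} and the Cram\'er--Wold device give
\[
n^{\al/2-1}(M_r)_{r\le d}\stackrel d\longrightarrow\sqrt\theta\,(G_r)_{r\le d}.
\]
The same argument applies under $\P(\,\cdot\mid E_N)$ for any events $E_N\in\mathcal X$ with $\liminf\P(E_N)>0$. Since the $J_r$ are $\mathcal X$-measurable, the two vectors $(M_r)$ and $(J_r)$ are asymptotically independent.

Now $1-\al+1/\al$ is larger than, equal to or smaller than $1-\al/2$ according as $\al$ is smaller than, equal to or larger than $\sqrt2$. For $\al>\sqrt2$ the claim follows from \eqref{xi} and Lemma~\ref{lm:dec2} i). For $\al\le\sqrt2<\al_*$ it follows from \eqref{xi}, Lemma~\ref{lm:dec2} ii) and the next lemma.
\end{proof}

\begin{lemma}\label{lm:limit}
If $\al<\al_*$ and $x\to a$, then $(J_r)_{r\le d}$ converges in distribution to $\big(\int_0^\infty f_r^a(s)\,d\mathcal S_s\big)_{r\le d}$.
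\end{lemma}

\begin{proof}
Let $\Psi(y)=\lambda(-iy)^\al$ be the characteristic exponent of $\mathcal S_1$. The tail assumption gives $\log\E e^{iy(X-m)/m}=\Psi(y)(1+o(1))$ as $y\to0$. Furthermore
\[
n^{1-1/\al}\Delta_t=(NT)^{-1/\al}\sum_{i\le N}\frac{X_{t,i}-m}{m}.
\]
For real $y_0,\dots,y_d$ put $F^x=\sum_ry_rf_r^x$. This function is constant on the intervals $[t/T,(t+1)/T)$. By Lemma~\ref{lm:g} iv) it is bounded, and dominated in $L^\al$, uniformly in $x$. Hence
\[
\log\E\exp\Big(i\sum_ry_rJ_r\Big)=\frac1T\sum_{t\ge0}\Psi\big(F^x(t/T)\big)+o(1)=\int_0^\infty\Psi(F^x(s))\,ds+o(1).
\]
By dominated convergence this tends to $\int_0^\infty\Psi(F^a(s))\,ds$, which is the characteristic exponent of $\int_0^\infty F^a\,d\mathcal S$.
\end{proof}

\begin{remark}
In the infinite sites model $\ell_r$ is the length, in generations, of the branches of order $r$. For $\al<\al_*$, Lemmas~\ref{lm:dec2} and \ref{lm:limit} extend the joint stable limit of \cite{BDDK} for these lengths to all sample sizes $n\le N$. For $\al\ge\al_*$ we obtain only the bound in Lemma~\ref{lm:dec2} i). It suffices for the spectra, but it does not identify the fluctuations of the lengths.
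\end{remark}

For the corollary we need the second term of $U$ at the origin.

\begin{lemma}\label{lm:bias}
Let $\P(X\ge j)=j^{-\al}$ for $j\ge1$, and put $\rho=\min(\al-1,2-\al)$. As $y\downarrow0$,
\[
\mu_r(y)-\mu_r(0)=O(y^\rho)\quad\text{for every }r,\qquad \mu_0(y)-\mu_0(0)\sim\delta_\al\,y^\rho\quad\text{with }\delta_\al\ne0 .
\]
\end{lemma}

\begin{proof}
Here $m=\zeta(\al)$, with $\zeta$ the Riemann zeta function. With $v=w/m$ we have $g(w)=\frac v{1-v}\,\mathrm{Li}_\al(1-v)$. The polylogarithm satisfies \cite[25.12.12]{DLMF}
\[
\mathrm{Li}_\al(e^{-q})=\Gamma(1-\al)q^{\al-1}+\zeta(\al)-\zeta(\al-1)q+O(|q|^2)
\]
as $q\to0$ in the right half-plane. Therefore, as $w\to0$ in $\bigcup_yD_y$,
\[
h(w)=\lambda w^\al-\nu w^2+O(|w|^{\al+1}),\qquad \nu=\frac{\zeta(\al)-\zeta(\al-1)}{m^2}.
\]
Since $\zeta<0$ on $(0,1)$, we have $\nu>1/m$. Define
\[
W(w)=\frac{w^{2-\al}}{\lambda(2-\al)}-\frac{\al-1}2\,w+\frac{\nu\,w^{4-2\al}}{2(2-\al)\lambda^2}.
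\]
By Taylor's formula, the three summands contribute to $W(w)-W(w-h(w))$ the terms
\[
w-\frac\nu\lambda w^{3-\al}+\frac{\al-1}2\lambda w^\al,\qquad -\frac{\al-1}2\lambda w^\al,\qquad \frac\nu\lambda w^{3-\al},
\]
up to an error $O(|w|^2+|w|^{2\al-1}+|w|^{5-2\al})$. All three exponents exceed $1+\rho=\min(\al,3-\al)$. Thus
\[
W(w)-W(g(w))=w+o(|w|^{1+\rho}).
\]
We sum this relation along the orbit $g_t(w)$ of a point $w\in D_y$. By Lemma~\ref{lm:g} i) and ii), $\sum_t|g_t(w)|^{1+\rho}\le Cy^{2-\al+\rho}$. Hence $U(w)=W(w)+o(y^{2-\al+\rho})$ uniformly on $D_y$.

Cauchy's formula gives the first claim. The second holds with $\delta_\al=-(\al-1)/2$ for $\al<3/2$, and with $\delta_\al=\nu/(2(2-\al)\lambda^2)$ for $\al>3/2$. For $\al=3/2$ we get $\delta_\al=\nu/\lambda^2-1/4$. In this case $\lambda^2=4\pi/m^3$ and $m>2$, so $\nu/\lambda^2>m^2/(4\pi)>1/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary}]
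i) Fix $n$ and let $N\to\infty$. The genealogy converges to the Beta-coalescent by \cite{S03}. Since $u/c_N\to\theta_*$, the mutations on it converge to a Poisson process of rate $\theta_*$. So the integer vector $(\xi_r)_{r\le d}$ converges to $(\xi_r^\infty)_{r\le d}$ in distribution, and hence in total variation. Choose $N=N(n)\ge n^2$ so large that this distance is at most $1/n$ and that $n^{2-\al}|\mu_r(n/N)-\mu_r(0)|\le1$ for $r\le d$. Now apply Theorem~\ref{theorem} along this sequence.

ii) The centrings in Theorem~\ref{theorem} and in part i) differ, in units of $\sigma_n$, by
\[
\beta_r=\theta\,n^\kappa\big(\mu_r(n/N)-\mu_r(0)\big).
\]
One checks in each of the three ranges of $\al$ that $\gamma=\rho/(\rho+\kappa)$. Thus $n^\kappa(n/N)^\rho=(n/N^\gamma)^{\rho+\kappa}$.

If $n=o(N^\gamma)$, then $\beta_r\to0$ for all $r$ by Lemma~\ref{lm:bias}. Both vectors then have the same limit under the same normalisation. The marginals of this limit are continuous, because $\mu_r(0)>0$ and the continuous function $f_r^0$ satisfies $f_r^0(0)=(2-\al)\mu_r(0)>0$. So the distribution functions converge uniformly, and the Kolmogorov distance tends to $0$.

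Otherwise pass to a subsequence along which $n/N^\gamma$ has a limit in $(0,\infty]$ and $n/N\to a$. Suppose that $a=0$. By Lemma~\ref{lm:bias}, $\beta_0$ has a nonzero limit, which is infinite when $n/N^\gamma\to\infty$. No probability law is invariant under a nonzero shift. Hence the distance for $d=0$ stays away from $0$, and it tends to $1$ if $|\beta_0|\to\infty$.

Suppose finally that $a>0$. Then $\mu_r(a)\ne\mu_r(0)$ for some $r$. Indeed, if all these coefficients agreed, then $U(y)=y^{2-\al}/(\lambda(2-\al))$ for all $y\in(0,a]$, which contradicts $\delta_\al\ne0$. For this $r$, the variables $\xi_r/n^{2-\al}$ and $\xi_r^\infty/n^{2-\al}$ converge in probability to different constants. So the distance for $d=r$ tends to $1$.
\end{proof}

\end{document}
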